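\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Boundedness for 4-folds in $Q_6$]{A Short Proof of Boundedness for 4-Folds in the Six-Dimensional Quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, by a few inequalities between intersection numbers, that a smooth 4-fold in $Q_6$ which is not of general type has degree at most $9750$. This gives a short proof of the finiteness theorem of Fania and Ottaviani.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{ep}, every smooth surface of sufficiently large degree in $\PP^4$ is of general type. The corresponding statement in codimension two holds in the larger projective spaces \cite{boss}, \cite{sc}, and in the smooth quadric $Q_n$ for $n=4$ \cite{as} and for $n=5$, $n\geq 7$ \cite{deC}. The remaining quadric $Q_6$ is the subject of \cite{fo}.

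\begin{theo}[Fania, Ottaviani]\label{FO}
The smooth 4-folds in $Q_6$ which are not of general type have bounded degree, and so form finitely many families.
\end{theo}

The argument of \cite{fo} has two steps, as in \cite{ep}. The first treats 4-folds $X$ on a hypersurface of fixed degree. It bounds $\chi(\OO_X)$ from below by means of cohomological estimates for $X$ and its linear sections, resting on those of \cite{as} and \cite{deC}. The second reduces to this case, using Riemann--Roch formulae and a Halphen type bound for the sectional genus. Ciliberto and Di Gennaro \cite{cd}, later with Beorchia \cite{bcd}, extended the theorem to many other ambient varieties. For 4-folds in $Q_6$ their method again goes through estimates for genera and Euler characteristics, and through Castelnuovo--Halphen theory. For 3-folds in $\PP^5$, Ellia, Franco and Gruson \cite{efg} gave another, non effective, treatment of the first step, based on a positivity lemma and on bounded families of sheaves.

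Our purpose is to give a simpler proof of Theorem \ref{FO}. It also yields a numerical bound, which we have not tried to optimize.

\begin{theo}\label{main}
If a smooth 4-fold $X\subset Q_6$ is not of general type, then $\deg X\leq 9750$.
\end{theo}

We keep the two steps, but work only with the five numbers $a_i=D^iH^{4-i}$, where $H$ is the hyperplane class and $D=K_X+6H$. If $X$ is not of general type, Siu's criterion gives $a_4/a_3\leq 24$. If $X$ has large degree and lies on a hypersurface of small degree, the three preceding ratios $a_i/a_{i-1}$ are large and nearly equal. A single Hodge inequality, involving the double point divisor, shows that the fourth ratio cannot then be so small. This combination replaces the cohomological estimates, and as far as we know it is new. The reduction to a hypersurface of small degree follows from the same inequalities, one Segre class and a count of dimensions.

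The remaining ingredients come from earlier work. The bounds for $a_1/a_0$ in Theorem \ref{ratios} are a form of the basic inequality of \cite{ep}, which for quadrics is found in \cite{as}, \cite{deC}. The lower bounds in that theorem are obtained as in the positivity lemma \cite[Lemma 1.1]{efg}. Positivity of the Segre classes of the normal bundle is used in \cite{boss}, \cite{deC} and \cite{fo}. We prove all of these in the form needed, so no result of those papers is assumed.

Section 2 contains the notation and the general facts that we quote. Section 3 deals with 4-folds on a given hypersurface, and Section 4 completes the proof.

\section{Notation and Preliminaries}

\subsection{Notation}
We work over $\mathbb C$. From now on $X$ is a smooth connected 4-fold in a smooth quadric $Q=Q_6\subset\PP^7$, and we write:

\smallskip
\begin{tabular}{ll}
$H$ & for the hyperplane class, and $d$ for the degree of $X$;\\
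$K$ & for the canonical class of $X$;\\
$N$ & for the normal bundle of $X$ in $Q$;\\
$D$ & for $c_1(N)=K+6H$;\\
$a_i$ & for $D^iH^{4-i}$, $0\leq i\leq 4$, so that $a_0=d$.
\end{tabular}
\smallskip

\noindent A class and its pullbacks are denoted by the same letter.

Since $Q$ is homogeneous, $T_Q$ is globally generated. Hence so is $N$, and $D$ is nef. By the Lefschetz theorem $\operatorname{Pic}Q=\mathbb ZH$ and $H^4(Q,\mathbb Z)=\mathbb ZH^2$. Thus $[X]=\frac d2H^2$, and $c_2(N)=\frac d2H^2$ by the self intersection formula.

Let $Y$ be the blow-up of $Q$ along $X$, with exceptional divisor $E$ and projection $p:E\to X$. The line bundle $\OO_E(E)$ is the tautological subbundle of $p^*N$. The quotient line bundle is globally generated, so its class $\xi=D-E|_E$ is nef. Whitney's formula gives
\begin{equation}\label{whitney}
\xi\cdot E|_E=\tfrac d2H^2,\qquad\text{that is,}\qquad \xi^2=D\xi-\tfrac d2H^2.
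\end{equation}
From $p_*1=0$ and $p_*\xi=1$ we then get
\begin{equation}\label{push}
p_*\xi^2=D,\qquad p_*\xi^3=D^2-\tfrac d2H^2,\qquad p_*\xi^4=D^3-d\,DH^2.
\end{equation}
Substituting $E|_E=D-\xi$, we find on $Y$
\begin{equation}\label{onY}
H^6=2,\qquad H^5E=0,\qquad H^4E^2=-d,\qquad H^3E^3=-a_1.
\end{equation}

\subsection{General facts}
We shall use three standard theorems.

\begin{theo}[Hodge index inequality, {\cite[Section 1.6.A]{laz}}]\label{hodge}
Let $A$, $B$ be nef divisor classes on an integral projective variety of dimension $n\geq2$, and let $\Gamma$ be a product of $n-2$ nef divisor classes. Then
$$(A^2\,\Gamma)(B^2\,\Gamma)\leq(AB\,\Gamma)^2.$$
\end{theo}

\begin{theo}[Siu \cite{siu}, see {\cite[Theorem 2.2.15]{laz}}]\label{siu}
Let $A$, $B$ be nef divisor classes on an integral projective variety of dimension $n$. If $A^n>nA^{n-1}B$, then $A-B$ is big.
\end{theo}

As $K=D-6H$, it follows that
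\begin{equation}\label{notgt}
a_4\leq 24\,a_3\qquad\text{if $X$ is not of general type.}
\end{equation}

\begin{theo}[Mumford {\cite[Technical Appendix to Section 3]{bm}}, see also \cite{il}]\label{mumford}
On a smooth projective variety of dimension $n$ and degree $d$, the double point class $(d-n-2)H-K$ is base point free.
\end{theo}

(The conductor of a general projection onto a hypersurface of $\PP^{n+1}$ is a divisor in this class, and it avoids any preassigned point.) For our $X$ this says that
\begin{equation}\label{double}
dH-D=(d-6)H-K\quad\text{is nef.}
\end{equation}

\begin{lemma}\label{sections}
For $t\geq0$ we have $h^0(\OO_X(t))\leq d\binom{t+4}{4}$.
\end{lemma}

\begin{proof}
Let $X^k$ be a general linear section of dimension $k$. Then $X^0$ consists of $d$ points. For $k\geq1$ we have $h^0(\OO_{X^k}(-1))=0$, so the restriction sequences give $h^0(\OO_{X^k}(t))\leq\sum_{j=0}^t h^0(\OO_{X^{k-1}}(j))$. By induction $h^0(\OO_{X^k}(t))\leq d\binom{t+k}{k}$.
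\end{proof}

For completeness we include the well known passage from a bound on the degree to finiteness.

\begin{prop}\label{hilb}
The smooth 4-folds of a given degree $d$ in $Q$ lie in finitely many irreducible components of the Hilbert scheme.
\end{prop}

\begin{proof}
For $t\geq d$ the class $tH-K$ is ample by \eqref{double}, so $\chi(\OO_X(t))=h^0(\OO_X(t))$ by Kodaira vanishing. Lemma \ref{sections} leaves finitely many choices for the values of the Hilbert polynomial at $t=d,\dots,d+4$, and these values determine it. For each polynomial the Hilbert scheme is projective.
\end{proof}

\section{4-Folds on a Given Hypersurface}

Let $V\in|\OO_Q(\sigma)|$ be an integral hypersurface containing $X$, and let $m\geq 1$ be its multiplicity along $X$. Put
$$s=\frac{\sigma}{m},\qquad \lambda=\frac{d}{2s}.$$
Note that $s\geq1$. Indeed, take $q\in Q\setminus V$, and a point $x\in X$ on the tangent hyperplane to $Q$ at $q$. The line $qx$ lies in $Q$ but not in $V$, and it meets $V$ at $x$ with multiplicity at least $m$. Hence $m\leq\sigma$.

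\begin{theo}\label{ratios}
The numbers $a_1,a_2,a_3$ are positive, and the ratios $r_i=a_i/a_{i-1}$ satisfy
$$\lambda\leq r_3\leq r_2\leq r_1\leq\lambda+s.$$
\end{theo}

\begin{proof}
The strict transform $W\subset Y$ of $V$ is an integral divisor of class $m(sH-E)$. It is different from $E$, so $W|_E$ is effective. Since $\xi$, $D$ and $H$ are nef on $E$, formulae \eqref{whitney} and \eqref{push} give
$$0\leq (sH-E)|_E\cdot\xi^2D^iH^{2-i}=s\,a_{i+1}-\tfrac d2\,a_i,\qquad i=0,1,2.$$
Hence $a_1,a_2,a_3>0$ and $r_3\geq\lambda$. Theorem \ref{hodge} on $X$ gives $a_0a_2\leq a_1^2$ and $a_1a_3\leq a_2^2$, that is, $r_3\leq r_2\leq r_1$.

Now choose $k$ such that $\mathcal I_{X,Q}(k)$ is globally generated, so that $kH-E$ is nef. Apply Theorem \ref{hodge} on $W$ with $A=H$, $B=kH-E$ and $\Gamma=H^3$. The terms containing $k$ cancel, leaving
$$(H^5\,W)(H^3E^2\,W)\leq(H^4E\,W)^2.$$
By \eqref{onY}, after division by $m^2$ this reads $2s(a_1-sd)\leq d^2$. Thus $r_1\leq\lambda+s$.
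\end{proof}

\begin{cor}\label{fixed}
If $X$ is not of general type, then $d\leq 2s(2s^2+s+24)$.
\end{cor}

\begin{proof}
We may assume $d>24$ and $d>2s$, as otherwise the claim is clear. From $s\geq1$ we get $\lambda\leq d/2$, and so $\lambda+s<d$.

By \eqref{double} we can apply Theorem \ref{hodge} on $X$ with $A=D$, $B=H$ and $\Gamma=D\cdot(dH-D)$. This gives
$$(da_3-a_4)(da_1-a_2)\leq(da_2-a_3)^2,$$
where all the factors are nonnegative. Using \eqref{notgt} and dividing by $a_1a_2$, we obtain
$$(d-24)\,r_3\,(d-r_2)\leq r_2\,(d-r_3)^2.$$
Both $r_2$ and $r_3$ lie in $[\lambda,\lambda+s]$ by Theorem \ref{ratios}, so
$$(d-24)\,\lambda\,(d-\lambda-s)\leq(\lambda+s)(d-\lambda)^2.$$
Divide by $\lambda(d-\lambda)$ and recall that $d/\lambda=2s$:
$$d-24-s\,\frac{d-24}{d-\lambda}\leq d-\lambda+2s^2-s.$$
The fraction is at most $2$, because $\lambda\leq d/2$. Therefore $\lambda\leq 2s^2+s+24$, as required.
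\end{proof}

\section{Boundedness}

The next two propositions hold for every smooth 4-fold $X\subset Q$.

\begin{prop}\label{exists}
There is an integral hypersurface $V\in|\OO_Q(\sigma)|$ containing $X$ with $\sigma^2\leq 15d$.
\end{prop}

\begin{proof}
Take $V\in|\OO_Q(\sigma)|$ containing $X$ with $\sigma$ minimal. It is integral, since $X$ is integral and $\operatorname{Pic}Q=\mathbb ZH$. For $t=\sigma-1$ the restriction $H^0(\OO_Q(t))\to H^0(\OO_X(t))$ is injective, and
$$h^0(\OO_Q(t))=\binom{t+7}{7}-\binom{t+5}{7}=\frac{(t+3)(t+5)}{15}\binom{t+4}{4}.$$
Lemma \ref{sections} now gives $(\sigma+2)(\sigma+4)\leq15d$.
\end{proof}

\begin{prop}\label{segre}
We have $a_4\geq d\,a_2$.
\end{prop}

\begin{proof}
The classes $\xi$ and $D$ are nef on $E$, so $0\leq\xi^4D=a_4-d\,a_2$ by \eqref{push}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{FO} and \ref{main}]
Suppose that $X$ is not of general type. Choose $V$ as in Proposition \ref{exists} and define $s$ as in Section 3, so that $1\leq s\leq\sqrt{15d}$.

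If $s\leq13$, Corollary \ref{fixed} gives $d\leq 26\cdot375=9750$.

Assume now that $s>13$. Proposition \ref{segre} and \eqref{notgt} give $d\,a_2\leq24\,a_3$. By Theorem \ref{ratios},
$$\frac d{24}\leq r_3\leq\frac{d}{2s}+s.$$
The right hand side is a convex function of $s$, so its maximum on $[13,\sqrt{15d}\,]$ is attained at an endpoint. Hence
$$\frac d{24}\leq\frac d{26}+13\qquad\text{or}\qquad\frac d{24}\leq31\sqrt{\frac d{60}}.$$
The first inequality gives $d\leq4056$ and the second gives $d\leq9225$.

Thus $d\leq9750$ in every case. The finiteness of the number of families follows from Proposition \ref{hilb}.
\end{proof}

\begin{rem}
We have used the global generation of $N$ only. The proof of Proposition 4.2 in the arXiv version of \cite{fo} uses that of $N(-1)$, which can fail in a quadric. For example, the Segre variety $\PP^1\times\PP^3$ lies on the smooth quadric $x_0y_1-x_1y_0+x_2y_3-x_3y_2=0$. It has $(a_0,a_1,a_2)=(4,10,24)$, so the Chern classes of $N(-1)$ satisfy $(c_1^2-c_2)H^2=a_2-3a_1+a_0=-2$. For a globally generated bundle this number would be nonnegative.
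\end{rem}

\end{document}
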